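\documentclass[pra,aps,onecolumn,amssymb]{revtex4-1}
\usepackage{amsmath}

\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\brho}{\boldsymbol{\rho}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title{Exact results for the spatial approach to Off-Diagonal Long-Range Order \\
throughout the BCS-BEC crossover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The projected two-particle density matrix of a Fermi superfluid tends to the condensate density $n_0$ when the distance $R$ between two pairs becomes large. Along the BCS-BEC crossover, the approach to this limit has so far been obtained in the $t$-matrix approximation, by fitting different forms in different temperature ranges. Here, two inequalities are proved for the full many-body Hamiltonian, at any coupling and temperature $T$. The first shows that the ground state of a compressible gas cannot approach its limit faster than $R^{-2}$, with an optimal constant. The second expresses the equal-time pair correlations through the static ones, with an explicit error that stays finite for a zero-range interaction. Given the standard long-wavelength response of a superfluid, it yields the single law $n_0\, mT\coth(\pi TR/c)/(\pi n_s R)$ for the excess over $n_0$, where $n_s$ is the superfluid density and $c$ the sound velocity. The leading coefficients that were previously fitted are thus obtained in closed form, and the distance at which order is established turns out not to involve $n_0$. Finally, a low-energy expansion gives the $R^{-4}$ term at zero temperature. At unitarity, scale invariance fixes this term through the static structure factor and the pair wave function alone.
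\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Off-Diagonal Long-Range Order (ODLRO) distinguishes a Fermi superfluid from a normal fluid \cite{Yang}. The amplitude for removing a pair at one point and restoring it a distance $R$ away stays finite as $R\to\infty$, and its limit defines the condensate density $n_0$. Since samples and simulation cells are finite, one also needs to know how quickly this limit is reached.

The BCS-BEC crossover is a natural setting for this question. For a gas of density $n=k_F^3/(3\pi^2)$ and scattering length $a_F$, the single parameter $(k_Fa_F)^{-1}$ connects weakly bound Cooper pairs to a Bose gas of dimers, through the unitary point $a_F^{-1}=0$.

In this setting the question was addressed by Pisani, Pieri, and Calvanese Strinati \cite{PPS} within the $t$-matrix approximation. They described the excess $\delta h(R)$ of the projected density matrix over $n_0$ by
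\begin{equation}
\delta h(R)\approx\frac{1}{8\pi^2\xi_{\rm odlro}R^2}\quad(R\lesssim\tilde R),
\qquad
\delta h(R)\approx c_1\frac{mT}{2\pi R}\quad(R\gtrsim\tilde R),
\label{PPS}
\end{equation}
with an additional exponentially damped term near the critical temperature $T_c$. (Here $m$ is the fermion mass, and $\hbar=k_B=1$.) These forms were derived in the BEC limit, and the first one also in the BCS limit at $T=0$. At other couplings they were assumed, and the coefficients were fitted to numerical profiles. No length could be extracted at intermediate temperatures. Moreover, the approximation has no small parameter near unitarity. More recent studies of the crossover \cite{Castin26,Kaschewski} deal with the diagonal elements of the density matrix, also approximately.

More is known for Bose fluids. The $R^{-2}$ law and its thermal counterpart follow from perturbation theory and from the harmonic theory of phonons \cite{GN,RC}. One-sided bounds were proved by Hohenberg for $T>0$ (also for fermion pairs) \cite{Hohenberg}, and by Pitaevskii and Stringari for $T=0$ \cite{PS91}. For fermions, the Josephson relation \cite{Josephson} is known to fix the \emph{static} pair correlations at long wavelength \cite{Taylor,Zhang}, and pairs of finite momentum have been treated in a conserving approximation \cite{Lamacraft}. These works suggest what the leading \emph{equal-time} behavior should be. In the present work we derive it from the zero-range Hamiltonian with a bound on the error, and we then go one order further.

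The main results are the following.

\noindent
(i) A lower bound on the momentum distribution of the pairs, Eq.~(\ref{I}). It holds at every coupling, temperature, and wave vector. It strengthens the long-wavelength bounds of Refs.~\cite{Hohenberg,PS91}, and becomes an equality in the BEC limit at $T=0$.

\noindent
(ii) A two-sided bound, Eq.~(\ref{II}), that relates equal-time to static pair correlations. The interaction enters its error term through the Tan contact, with no dependence on the ultraviolet cutoff.

\noindent
(iii) A single asymptotic law for the superfluid phase, Eq.~(\ref{law}). It gives $\xi_{\rm odlro}=n/(8mcn_0)$, $c_1=2n_0/n_s$, and $\tilde R=c/(\pi T)$, as well as the distance $R^*$ at which ODLRO is reached within a small tolerance.

\noindent
(iv) The $R^{-4}$ term at $T=0$, Eq.~(\ref{NLO}). Only one of its ingredients is not a ground-state average, and this ingredient vanishes at unitarity.

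Results (i) and (ii) require no assumption. Result (iii) follows from (ii) and from standard properties of a superfluid, which are listed in Sec.~\ref{sec:leading} and are not proved here. Result (iv) relies on the low-energy effective theory, which is a systematic expansion in $1/R$ at any coupling.

Section~\ref{sec:theory} sets up the formalism and proves the two inequalities. Section~\ref{sec:results} works out their consequences in real space, and Sec.~\ref{sec:concl} concludes. Appendix~\ref{app:A} estimates two double commutators, and Appendix~\ref{app:B} derives the sub-leading terms.

\section{Theoretical approach}
\label{sec:theory}

In this Section the density matrix is constrained by sum rules, so that no diagrams need to be selected. The two spin populations are equal.

\subsection{Sum-rule approach to the two-particle reduced density matrix}

Let $\Psi_{\brho}(\br)=\psi_\downarrow(\br-\brho/2)\,\psi_\uparrow(\br+\brho/2)$ destroy a pair centered at $\br$. The two-particle reduced density matrix, the pair wave function, and the condensate density are
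\begin{equation}
h_2(\brho,\brho',\bR)=\langle\Psi^\dagger_{\brho}(0)\Psi_{\brho'}(\bR)\rangle,\qquad
F(\brho)=\langle\Psi_{\brho}\rangle,\qquad
n_0=\int\! d\brho\,F^2 .
\end{equation}

We regularize the contact interaction on a periodic cubic lattice of spacing $b$ and volume $V$ \cite{WC}. Integrals then stand for $b^3$ times lattice sums, and the center of a pair runs over the corresponding midpoints. Averages refer to the Gibbs state of
\begin{equation}
K=\sum_{\bk\sigma}(t_{\bk}-\mu)\,c^\dagger_{\bk\sigma}c_{\bk\sigma}
+\int\! d\br\left[v_0\Psi_0^\dagger\Psi_0-\eta\,(\Psi_0+\Psi_0^\dagger)\right],
\qquad
t_{\bk}=\sum_{i=1}^3\frac{1-\cos k_ib}{mb^2}.
\end{equation}
Here $v_0<0$ is tuned to the desired $a_F$, and the source $\eta$ makes $F$ real. The inequalities below are proved for this finite system at $T>0$. The superfluid gas is obtained by letting $V\to\infty$, $\eta\to0^+$, and $b\to0$, and the ground state by letting $T\to0$. As usual, we take these limits to exist and to describe a pure phase with finite contact $C=m^2v_0^2\langle\Psi_0^\dagger\Psi_0\rangle$ \cite{Tan,WC}.

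For a real normalized function $\phi(\brho)$ of bounded support, define
\begin{equation}
F_\phi=\int\! d\brho\,\phi F,\qquad
\delta h_\phi(\bR)=\int\! d\brho\, d\brho'\,\phi(\brho)\,h_2(\brho,\brho',\bR)\,\phi(\brho')-F_\phi^2 .
\end{equation}
In a pure phase, $\delta h_\phi\to0$ at large $R$. The projected density matrix $\int d\brho\,h_2(\brho,\brho,\bR)$ is a trace, obtained by summing over an orthonormal set of functions $\phi$. (The product of two one-particle density matrices, which Ref.~\cite{PPS} treats separately, is short-ranged in $R$. It is either subtracted from the trace or kept finite by a cutoff on $\rho$.)

For $\bQ\neq0$, introduce the density and pair operators
\begin{equation}
A=\frac{1}{\sqrt V}\int\! d\br\,e^{-i\bQ\cdot\br}\,\hat n(\br),\qquad
B=\frac{1}{\sqrt V}\int\! d\brho\,\phi(\brho)\int\! d\br\,e^{-i\bQ\cdot\br}\,\Psi_{\brho}(\br).
\end{equation}
The pair momentum distribution $P(\bQ)=\langle B^\dagger B\rangle\ge0$ is the Fourier transform of $\delta h_\phi$. The anticommutation rules give
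\begin{align}
g&\equiv\langle[B,A^\dagger]\rangle=2\int\! d\brho\,\phi(\brho)F(\brho)\cos\frac{\bQ\cdot\brho}{2},
\label{g}\\
\kappa&\equiv\langle[B,B^\dagger]\rangle=\frac1V\sum_{\bk}|\tilde\phi(\bk-\bQ/2)|^2\,(1-n_{\bk}-n_{\bQ-\bk}),
\end{align}
where $\tilde\phi$ is the Fourier transform of $\phi$ and $n_{\bk}$ the occupation per spin. Hence $|\kappa|\le1$, and $g\to2F_\phi$ as $Q\to0$.

Our tool is the Duhamel scalar product, whose use in conjunction with convexity goes back to Refs.~\cite{FB,DLS}. In terms of the eigenvalues $E_i$ of $K$ and their Gibbs weights $p_i$,
\begin{equation}
(X,Y)=\sum_{ij}\frac{p_i-p_j}{E_j-E_i}\,X_{ij}^*Y_{ij},\qquad \|X\|^2=(X,X),
\end{equation}
where the ratio means $p_i/T$ if $E_i=E_j$. The map $\cL X=[X,K]$ multiplies $X_{ij}$ by $\omega=E_j-E_i$ and is self-adjoint. By direct substitution,
\begin{equation}
(\cL X,Y)=\langle[Y,X^\dagger]\rangle,\qquad
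(X,\cE(\cL)X)=\tfrac12\langle\{X,X^\dagger\}\rangle,\qquad
\cE(\omega)=\frac{\omega}{2}\coth\frac{\omega}{2T}.
\label{FDT}
\end{equation}
The function $\cE$ is even and obeys
\begin{equation}
\max(T,|\omega|/2)\le\cE(\omega)\le T+|\omega|/2,\qquad |\cE'(\omega)|\le1/2 .
\label{Eprop}
\end{equation}

We shall need the static density and pair susceptibilities, two double commutators, and a mean frequency:
\begin{equation}
\chi_n=\|A\|^2,\quad\chi_p=\|B\|^2,\quad f=\|\cL A\|^2,\quad D=\|\cL B\|^2,\quad
\omega_Q=\sqrt{f/\chi_n}.
\end{equation}
Appendix~\ref{app:A} shows that $f=nQ^2/m$ for the gas, and that
\begin{equation}
D\le\frac1m\int\! d\brho\,|\nabla\phi|^2+\frac{Q^2}{4m}+2|\mu|
+\sqrt{2n}\left(\frac{\sqrt C}{m}+\eta\right)\int\! d\brho\,|\phi| .
\label{D}
\end{equation}
For smooth $\phi$, therefore, $D$ remains bounded in the zero-range limit.

\subsection{Lower bound on the fluctuations contribution to $h_2$}

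Let $X=g^2\cE(\omega_Q)/f$. The \emph{first inequality} states that, whenever $X>1/4$,
\begin{equation}
P(\bQ)\;\ge\;X-\frac12+\frac{1}{16X}.
\label{I}
\end{equation}
In particular, $P\ge X-1/2$ for all $X$.

To prove it, take $0\le y<1$ and consider $\cE_y(\omega)=\cE(\omega)-y\omega/2$, which is positive. Since $g=(\cL A,B)$, the Schwarz inequality gives
\begin{equation}
g^2\le(B,\cE_y(\cL)B)\;(A,\cL^2\cE_y(\cL)^{-1}A).
\label{CS}
\end{equation}
By Eq.~(\ref{FDT}), the first factor equals $P+(1-y)\kappa/2$ and is at most $P+(1-y)/2$.

In the second factor, inversion symmetry makes the spectral measure of $A$ even in $\omega$. Only the even part of $1/\cE_y$ then contributes, and by Eq.~(\ref{Eprop}) this part satisfies
\begin{equation}
\frac{\cE}{\cE^2-y^2\omega^2/4}\le\frac{1}{(1-y^2)\,\cE}.
\end{equation}
In addition,
\begin{equation}
\frac{\omega^2}{\cE(\omega)}=8T\sum_{l=0}^\infty\frac{\omega^2}{\omega^2+(2l+1)^2\pi^2T^2}
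\end{equation}
is a concave function of $\omega^2$. The spectral measure of $A$ has total weight $\chi_n$ and mean square frequency $\omega_Q^2$. By Jensen's inequality, the second factor in Eq.~(\ref{CS}) is thus at most $f/[(1-y^2)\cE(\omega_Q)]$. It follows that
\begin{equation}
P\ge(1-y^2)X-(1-y)/2 ,
\end{equation}
and the choice $y=1/(4X)$ gives Eq.~(\ref{I}).

\subsection{Two-sided bound on the fluctuations contribution to $h_2$}

The width of the density spectrum can be measured by the number $\delta\ge0$ defined through
\begin{equation}
2f\delta=\|(|\cL|-\omega_Q)A\|^2,\qquad\text{that is,}\qquad
\delta=1-\frac{(A,|\cL|A)}{\chi_n\omega_Q}.
\label{delta}
\end{equation}
It vanishes when a single mode exhausts the density response. The \emph{second inequality} states that
\begin{equation}
\big|P(\bQ)-\chi_p\,\cE(\omega_Q)\big|\;\le\;\frac12+\frac12\left(\sqrt D+\omega_Q\sqrt{\chi_p}\right)\Theta,
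\label{II}
\end{equation}
where
\begin{equation}
\Theta=\min\left\{\sqrt{\chi_p}\,,\;\sqrt{\chi_p-g^2/f}+\sqrt{2\delta\,g^2/f}\right\}.
\label{Theta}
\end{equation}
The first entry of $\Theta$ is useful in the thermal regime, and the second in the quantum regime.

To prove it, let $r(\omega)=\big||\omega|-\omega_Q\big|/(|\omega|+\omega_Q)$. Equations~(\ref{FDT}) and (\ref{Eprop}) and the Schwarz inequality give
\begin{align}
\big|P+\kappa/2-\chi_p\cE(\omega_Q)\big|
&=\big|(B,[\cE(\cL)-\cE(\omega_Q)]B)\big|\nonumber\\
&\le\tfrac12\big((|\cL|+\omega_Q)B,\,r(\cL)B\big)\nonumber\\
&\le\tfrac12\left(\sqrt D+\omega_Q\sqrt{\chi_p}\right)\|r(\cL)B\| .
\end{align}
As $|\kappa|\le1$, it remains to show that $\|r(\cL)B\|\le\Theta$. The first entry of $\Theta$ follows from $r\le1$. For the second, we project $B$ onto $\cL A$, which is proportional to the longitudinal current:
\begin{equation}
B=\frac gf\,\cL A+B_\perp,\qquad(\cL A,B_\perp)=0,\qquad\|B_\perp\|^2=\chi_p-\frac{g^2}{f}.
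\end{equation}
Using $r\le1$ for $B_\perp$ and $|\omega|\,r(\omega)\le\big||\omega|-\omega_Q\big|$ for $\cL A$, we find
\begin{equation}
\|r(\cL)B\|\le\|B_\perp\|+\frac{|g|}{f}\,\|(|\cL|-\omega_Q)A\|
=\sqrt{\chi_p-g^2/f}+\sqrt{2\delta\,g^2/f},
\end{equation}
which completes the proof. The argument avoids the moment $\|\cL^2A\|^2$, which diverges for a contact interaction.

\subsection{BEC limit of the two bounds}

In the BEC limit the dimers form a Bogoliubov gas with healing length $\xi_B=1/(4mc)$, where $c$ is the sound velocity. Let $\phi$ approximate the dimer wave function and take $Qa_F\ll1$. At $T=0$ one has $g^2=2n$ and $\omega_Q=cQ\sqrt{1+Q^2\xi_B^2}$, so that Eq.~(\ref{I}) reads
\begin{equation}
P(Q)\ge\frac{\sqrt{1+Q^2\xi_B^2}}{4Q\xi_B}-\frac12+\frac{Q\xi_B}{4\sqrt{1+Q^2\xi_B^2}}.
\label{Bog}
\end{equation}
The right-hand side is the Bogoliubov distribution, to which the calculation of Ref.~\cite{PPS} reduces in this limit. The first inequality is thus saturated for all values of $Q\xi_B$.

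In the same approximation $\delta=0$ and $\chi_p-g^2/f=2m/(Q^2+\xi_B^{-2})$. The error in Eq.~(\ref{II}) then stays bounded as $Q\to0$, while $P$ diverges.

\section{Analytic results}
\label{sec:results}

We now pass to real space. Let $w\ge0$ be a smooth, normalized, rapidly decreasing radial weight, and let $\overline u(L)=\int d\bx\,w(\bx)\,u(L\bx)$ be the average of a function $u$ at the scale $L$. Then
\begin{equation}
\overline{\delta h_\phi}(L)=\int\!\frac{d\bQ}{(2\pi)^3}\,\tilde w(L\bQ)\,P(\bQ).
\label{avg}
\end{equation}

\subsection{Results for the fastest possible approach to ODLRO}

At any $T>0$, one has $X\ge g^2T/f\simeq4mTF_\phi^2/(nQ^2)$ at small $Q$. At $T=0$, if $\chi_n$ tends to a finite value $n/(mc^2)$, one has $X\simeq2mcF_\phi^2/(nQ)$. The first inequality then implies
\begin{equation}
\limsup_{R\to\infty}R^2\,\delta h_\phi\ge\frac{mc}{\pi^2n}F_\phi^2\quad(T=0),\qquad
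\limsup_{R\to\infty}R\,\delta h_\phi\ge\frac{mT}{\pi n}F_\phi^2\quad(T>0).
\label{limsup}
\end{equation}

To see this, take $w$ Gaussian, so that $\tilde w>0$. In Eq.~(\ref{avg}), use $P\ge X-1/2$ at small $Q$ and $P\ge0$ elsewhere. The constant $1/2$ contributes $O(L^{-3})$, while $1/Q$ and $1/Q^2$ transform into $1/(2\pi^2R^2)$ and $1/(4\pi R)$. Hence $\overline{\delta h_\phi}(L)$ is asymptotically at least the average of the power law in Eq.~(\ref{limsup}). If $\delta h_\phi$ stayed below a smaller multiple of that power law beyond some radius, this would be violated, because the region inside that radius contributes only $O(L^{-3})$.

The same bounds hold for the trace over any ball $\rho<\rho_c$, with $F_\phi^2$ replaced by $\int_{\rho<\rho_c}d\brho\,F^2$. One takes the first basis function proportional to $F$ and uses $P\ge0$ for the others. The thermal bound is that of Ref.~\cite{Hohenberg} in real space. The constant at $T=0$ is optimal, as Eq.~(\ref{Bog}) shows.

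\subsection{Results for the leading spatial behavior}
\label{sec:leading}

Take $\phi$ smooth and fix $T_1<T_c$. We use the following properties of a superfluid for $0\le T\le T_1$.

\noindent
1) The compressibility sum rule: $\chi_n\to n/(mc^2)$ as $Q\to0$, where $0<c<\infty$ is the isothermal sound velocity.

\noindent
2) The Josephson relation \cite{Josephson,Taylor,Zhang}: $Q^2\chi_p\to4mF_\phi^2/n_s$ as $Q\to0$, where $n_s>0$ is the superfluid density.

\noindent
3) At low temperature the gas is entirely superfluid, and sound exhausts its density response: $n_s\to n$ as $T\to0$, and $\delta\to0$ as $(Q,T)\to(0,0)$. At $T=0$, the last condition is Feynman's relation $S(Q)\simeq Q/(2mc)$ for the static structure factor.

The limits in 1) and 2) are taken to be uniform in $T$, and the equilibrium parameters to be continuous in $T$. None of these properties refers to equal-time pair correlations.

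Under these conditions,
\begin{equation}
P(\bQ)=\left[F_\phi^2+o(1)\right]\tilde W(Q),\qquad
\tilde W(Q)=\frac{2mc}{n_sQ}\coth\frac{cQ}{2T},
\label{PQ}
\end{equation}
as $Q\to0$, \emph{uniformly} for $0\le T\le T_1$.

Indeed, by 1), 2), and Eq.~(\ref{Eprop}), the term $\chi_p\cE(\omega_Q)$ of Eq.~(\ref{II}) has the form (\ref{PQ}). Also, $\tilde W$ lies between two constant multiples of $1/Q+T/Q^2$. The factor $\sqrt D+\omega_Q\sqrt{\chi_p}$ is bounded, by Eq.~(\ref{D}). It is therefore enough to show that $\Theta=o(1/Q+T/Q^2)$. Given $\varepsilon>0$, there are two cases.

At low temperature we use the second entry of Eq.~(\ref{Theta}). Multiplied by $Q$, it equals
\begin{equation}
2\sqrt m\,|F_\phi|\left(\sqrt{1/n_s-1/n}+\sqrt{2\delta/n}\right)+o(1).
\end{equation}
By 3), there is a $T_\varepsilon>0$ such that this is less than $\varepsilon$ for $T\le T_\varepsilon$ and small $Q$. For $T\ge T_\varepsilon$ we use the first entry. It is $O(1/Q)$, and is thus less than $\varepsilon T_\varepsilon/Q^2$ at small $Q$. This proves Eq.~(\ref{PQ}).

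To transform $\tilde W$, write it as a sum over the frequencies $\Omega_\nu=2\pi\nu T$:
\begin{equation}
\tilde W(Q)=\frac{4mT}{n_s}\sum_{\nu=-\infty}^{\infty}\frac{1}{Q^2+\Omega_\nu^2/c^2},\qquad
W(R)=\frac{mT}{\pi n_sR}\sum_{\nu=-\infty}^{\infty}e^{-|\Omega_\nu|R/c}.
\end{equation}
Summing the geometric series, we arrive at
\begin{equation}
\delta h_\phi(\bR)\simeq F_\phi^2\,W(R),\qquad
W(R)=\frac{mT}{\pi n_sR}\,\coth\frac{\pi TR}{c}.
\label{law}
\end{equation}

The precise meaning of Eq.~(\ref{law}) is that $\overline{\delta h_\phi}(L)/\overline W(L)\to F_\phi^2$ as $L\to\infty$, uniformly in $T$ and for every weight $w$. The weight may be confined to a shell of arbitrarily small relative thickness. To verify this, split the integral (\ref{avg}) at a value $Q_\varepsilon$ below which the $o(1)$ term of Eq.~(\ref{PQ}) is less than $\varepsilon$. The inner region gives an error of order $\varepsilon(L^{-2}+T/L)$, which is of order $\varepsilon\overline W(L)$. The outer region decays faster than any power of $L$, since $\tilde w$ decreases rapidly and $P$ has the finite integral $\delta h_\phi(0)$.

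Equation~(\ref{law}) can be summed over any finite set of functions $\phi$. For the complete trace we assume, in addition, that the sum commutes with the limit of large $R$. Since $\sum_\phi F_\phi^2=n_0$, one then has $\delta h(R)\simeq n_0W(R)$. This is the form that phonon theory gives for a Bose fluid \cite{GN,RC}, with mass $2m$ and superfluid density $n_s/2$. The derivation shows that it holds however strongly the pairs overlap.

\subsection{Results for $\xi_{\rm odlro}$ and $R^*$}

The two forms in Eq.~(\ref{PPS}) are the two limits of $n_0W(R)$. Their coefficients are
\begin{equation}
\xi_{\rm odlro}=\frac{n}{8mc\,n_0}\quad(T=0),\qquad
c_1=\frac{2n_0}{n_s},\qquad
\tilde R=\frac{c}{\pi T}.
\label{coeff}
\end{equation}
In particular, the profile does contain a many-body length at intermediate temperatures. For $R\gg\tilde R$ one has $\delta h/n_0\simeq\ell/R$, with $\ell=mT/(\pi n_s)$.

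Equation~(\ref{coeff}) contains both analytic limits of Ref.~\cite{PPS}. In the BEC limit, $n_0=n/2$ gives $\xi_{\rm odlro}=\xi_B$. In the BCS limit, $n_0=mk_F\Delta/(8\pi)$ and $c=v_F/\sqrt3$ give $\xi_{\rm odlro}=\xi_0/\sqrt3$. Here $\Delta$ is the gap, $v_F=k_F/m$, and $\xi_0=v_F/(\pi\Delta)$.

At unitarity $c=v_F\sqrt{\zeta/3}$, where $\zeta$ is the Bertsch parameter. In terms of the condensate fraction $\alpha=2n_0/n$,
\begin{equation}
k_F\,\xi_{\rm odlro}=\frac{\sqrt3}{4\alpha\sqrt\zeta}.
\end{equation}
The mean-field values $\alpha=0.70$ \cite{SMP} and $\zeta=0.59$ give $0.81$. This is within about $4\%$ of the value $0.84$ extracted numerically in Ref.~\cite{PPS} with mean-field parameters. The Monte Carlo values $\zeta=0.372(2)$ and $\alpha=0.43(2)$ for 66 particles \cite{He} give instead $1.65(8)$. With the same $\zeta$, the fixed-node value $\alpha=0.56(1)$ \cite{Li} gives $1.27(2)$. The remaining uncertainty on $\xi_{\rm odlro}$ is therefore that on $\alpha$.

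The distance $R^*$ at which $\delta h/n_0$ falls to a small value $\varepsilon$ solves $W(R^*)=\varepsilon$. As $\varepsilon\to0$,
\begin{equation}
k_FR^*\simeq\sqrt{\frac{3c}{\varepsilon\,v_F}}\quad(T=0),\qquad
k_FR^*\simeq\frac{3\pi}{2\varepsilon}\,\frac{n}{n_s}\,\frac{T}{T_F}\quad(T>0),
\end{equation}
where $T_F=k_F^2/(2m)$. The condensate density has dropped out, so $R^*$ is not set by $\xi_{\rm odlro}$. At unitarity and $T=0$ one finds $k_FR^*\simeq1.03/\sqrt\varepsilon$, whatever the value of $\alpha$.

\subsection{Results for the sub-leading spatial behavior}

At $T=0$, the expansion of Appendix~\ref{app:B} gives
\begin{equation}
\frac{\delta h(R)}{n_0}=\frac{\Lambda^2}{R^2}
+\frac{\Lambda^2}{R^4}\left[\frac{\Lambda^2}{2}+\frac{\xi_{\rm pair}^2}{6}-2s-\frac{\lambda}{2m^2c^2}+2\gamma\right]+\cdots,
\qquad\Lambda^2=\frac{mc}{\pi^2n},
\label{NLO}
\end{equation}
with a remainder of order $R^{-6}$ up to logarithms. The pair size $\xi_{\rm pair}$ and the coefficients $s$ and $\lambda$ are ground-state properties, defined by
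\begin{equation}
\xi_{\rm pair}^2=\frac{1}{n_0}\int\! d\brho\,\rho^2F^2,\qquad
S(Q)=\frac{Q}{2mc}\,(1-sQ^2+\cdots),\qquad
\lambda=\frac{n^2}{n_0}\int\! d\brho\,(\partial_nF)^2 .
\label{defs}
\end{equation}
The coefficient $\gamma$ describes the internal response of a pair to an expanding flow. It is given by $1/a_F$ times a sum over excited states, Eq.~(\ref{G}).

At unitarity, two simplifications occur. First, $\gamma$ vanishes. Second, $F$ equals $n$ times a function of $k_F\rho$, so that $n\partial_nF=F+\rho F'/3$. Since $\int d\brho\,\rho FF'=-3n_0/2$, we obtain
\begin{equation}
\gamma=0,\qquad\lambda=\frac{1}{9n_0}\int\! d\brho\,\rho^2F'(\rho)^2\qquad(a_F^{-1}=0).
\end{equation}
The $R^{-4}$ term of the unitary gas is then fixed by $S(Q)$ and $F(\rho)$ at a single density.

The BEC limit provides a check. There $s=\xi_B^2/2$ and $\lambda=1/4$, while $\Lambda^2$, $\xi_{\rm pair}^2$, and $\gamma$ are negligible compared with $\xi_B^2$. The bracket in Eq.~(\ref{NLO}) becomes $-3\xi_B^2$. This agrees with the transform of the term $3Q\xi_B/8$ in the expansion of Eq.~(\ref{Bog}).

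At fixed $0<T<T_c$, the same method gives
\begin{equation}
\delta h(R)/n_0=e^{\ell/R}-1+O(R^{-4}).
\label{thermal}
\end{equation}
The first correction to the $1/R$ law is thus $\ell^2/(2R^2)$. It arises from the known coupling of longitudinal to transverse fluctuations \cite{PP}, which a Gaussian theory omits. At large $R$ it dominates the exponential term used in Ref.~\cite{PPS} below $T_c$, which can therefore describe only a finite range of distances.

\section{Concluding remarks}
\label{sec:concl}

We have determined how ODLRO is approached along the BCS-BEC crossover without approximating the interaction. Two inequalities relate the two-particle density matrix to the response of the gas. For a superfluid, they give one asymptotic law from $T=0$ up to any temperature below $T_c$. The low-energy expansion supplies the next term, which at unitarity involves only ground-state averages.

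We have not proved that the gas is superfluid, nor computed $n_0$ and $n_s$. The asymptotic formulas require $R$ to exceed both the pair size and the healing length, and they are not uniform as $T\to T_c$.

Within these limits, Eq.~(\ref{law}) is a test that any approximate theory of $h_2$ should pass. It also shows that a measurement of $h_2$, for instance by the interferometric scheme of Ref.~\cite{Malas}, would give $n_0$ from the plateau and $n_s$ from the approach to it.

\appendix

\section{Analytic results for the double commutators}
\label{app:A}

The interaction commutes with the density, so that
\begin{equation}
f=\langle[[A,K],A^\dagger]\rangle
=\frac2V\sum_{\bk}n_{\bk}\sum_{i=1}^3\cos(k_ib)\,\frac{2(1-\cos Q_ib)}{mb^2}+8\eta F(0).
\end{equation}
The last term vanishes with $\eta$. The quantity $V^{-1}\sum_{\bk}n_{\bk}(1-\cos k_ib)$ is at most $mb^2$ times the kinetic energy density, which grows only like $C/(mb)$ \cite{WC}. Hence $f\to nQ^2/m$.

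For $D=\langle[[B,K],B^\dagger]\rangle$, the first term of $K$ contributes
\begin{equation}
\frac1V\sum_{\bk}|\tilde\phi(\bk-\bQ/2)|^2\,(t_{\bk}+t_{\bQ-\bk}-2\mu)\,(1-n_{\bk}-n_{\bQ-\bk}).
\end{equation}
Since $1-\cos x\cos y\le(1-\cos x)+(1-\cos y)$, one has $t_{\bk}+t_{\bQ-\bk}\le2t_{\bk-\bQ/2}+Q^2/(4m)$. This gives the first three terms of Eq.~(\ref{D}), where $\nabla$ is the lattice gradient.

For the rest of $K$, write
\begin{equation}
B=\frac{1}{\sqrt V}\int\! d\bx\, d\by\,\Phi(\bx,\by)\,\psi_\downarrow(\by)\psi_\uparrow(\bx),\qquad
|\Phi(\bx,\by)|=|\phi(\bx-\by)|,
\end{equation}
and define
\begin{equation}
Y(\br)=\sqrt V\,[B,\Psi_0^\dagger(\br)]
=\Phi(\br,\br)-\psi_\uparrow^\dagger(\br)\!\int\! d\bx\,\Phi(\bx,\br)\psi_\uparrow(\bx)
-\psi_\downarrow^\dagger(\br)\!\int\! d\by\,\Phi(\br,\by)\psi_\downarrow(\by).
\end{equation}
As $B$ commutes with $\Psi_0$, the interaction and the source contribute to $D$ the amount
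\begin{equation}
\frac1V\int\! d\br\left\{v_0\langle YY^\dagger\rangle
+\big\langle\sqrt V\,[Y,B^\dagger]\,(v_0\Psi_0-\eta)\big\rangle\right\}.
\label{Dint}
\end{equation}
The first term is not positive, because $v_0<0$, and can be dropped. In the second,
\begin{equation}
\sqrt V\,[Y(\br),B^\dagger]=\psi_\downarrow^\dagger(\br)\,a_\uparrow^\dagger-\psi_\uparrow^\dagger(\br)\,a_\downarrow^\dagger .
\end{equation}
Here $a_\downarrow^\dagger$ creates a fermion in the orbital $u(\by)=\int d\bx\,\Phi(\bx,\br)\Phi^*(\bx,\by)$, and $a_\uparrow^\dagger$ is defined likewise with $\Phi$ transposed. The operator norm of $a_\sigma^\dagger$ is the $L^2$ norm of its orbital, which by Young's inequality is at most $\int d\brho\,|\phi|$. The Schwarz inequality then gives
\begin{equation}
\big|\langle\psi_\sigma^\dagger(\br)\,a_{-\sigma}^\dagger\,(v_0\Psi_0-\eta)\rangle\big|
\le\sqrt{\frac n2}\left(\frac{\sqrt C}{m}+\eta\right)\int\! d\brho\,|\phi| .
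\end{equation}
Adding the two spin terms yields the last term of Eq.~(\ref{D}).

\section{Asymptotic behavior of the projected density matrix beyond leading order}
\label{app:B}

This Appendix uses the effective theory of a superfluid whose only gapless excitations are phonons \cite{SW,MV}.

\emph{Expansion of the pair operator.} At $T=0$, let $\delta n$ be the long-wavelength density fluctuation and $\theta$ the conjugate phase, with $[\delta n(\br),\theta(\br')]=i\delta(\br-\br')$. In a correlation function at distance $R$, each $\theta$ and each derivative counts as $R^{-1}$, and $\delta n$ counts as $R^{-2}$. A cubic phonon vertex costs a further $R^{-2}$. Loops thus correct the equal-time correlations of $\theta$ and $\delta n$ only at relative order $R^{-4}$, up to logarithms.

Time reversal forbids a term $\theta\,\delta n$ in the quadratic Hamiltonian. To the required accuracy, the two fields are then expressed through phonon operators $a_{\bQ}$ as
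\begin{equation}
\delta n_{\bQ}=\sqrt{nS(Q)}\,(a_{\bQ}+a^\dagger_{-\bQ}),\qquad
2i\theta_{\bQ}=\frac{a_{\bQ}-a^\dagger_{-\bQ}}{\sqrt{nS(Q)}}.
\end{equation}
Through order $R^{-3}$, the pair operator has the normal-ordered expansion
\begin{equation}
\Psi_{\brho}(\br)=\;:\!e^{i\theta(\br+\brho/2)+i\theta(\br-\brho/2)}
\left[F+\partial_nF\,\delta n+iG\,\nabla^2\theta+iG_{ab}\,\partial_a\partial_b\theta\right]\!:\,,
\label{OPE}
\end{equation}
where $G(\rho)$ is isotropic and $G_{ab}(\brho)\propto\rho_a\rho_b-\delta_{ab}\rho^2/3$.

No other term is allowed at this order. The exponential accounts for phase rotations and Galilean boosts, so neither $\theta$ nor $\nabla\theta$ can appear in the bracket. Terms odd in $\brho$ are spin triplets and do not couple to phonons. Time derivatives are removed by the equations of motion. Time reversal makes $G$ and $G_{ab}$ real, and the coefficient of $\delta n$ is fixed by a uniform change of density. Because the fermionic excitations are gapped, all coefficients decay exponentially in $\rho$.

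\emph{Contractions.} The part of Eq.~(\ref{OPE}) that is linear in the phonon operators is
\begin{equation}
\frac{U}{\sqrt{nS}}\,(a_{\bQ}-a^\dagger_{-\bQ})+\sqrt{nS}\,\partial_nF\,(a_{\bQ}+a^\dagger_{-\bQ}),\qquad
U=F\cos\frac{\bQ\cdot\brho}{2}-\frac{Q^2G+Q_aQ_bG_{ab}}{2}.
\label{linear}
\end{equation}
It contributes $\int d\brho\,(U/\sqrt{nS}-\sqrt{nS}\,\partial_nF)^2$ to the Fourier transform of $\delta h$. The cross term is analytic in $\bQ$ and has no long-range part, and $G_{ab}$ drops out of the angular integral. With Eq.~(\ref{defs}) and $\gamma=n_0^{-1}\int d\brho\,FG$, what remains is
\begin{equation}
\frac{2mc\,n_0}{nQ}\left[1+Q^2\left(s-\frac{\xi_{\rm pair}^2}{12}-\gamma+\frac{\lambda}{4m^2c^2}\right)\right].
\end{equation}
The transforms of $1/Q$ and $Q$ are $1/(2\pi^2R^2)$ and $-1/(\pi^2R^4)$. The double contraction of the two exponentials adds $n_0\Lambda^4/(2R^4)$. Together these terms give Eq.~(\ref{NLO}).

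All other contributions start at order $R^{-5}$. Those of that order, such as $\langle\theta^2(0)\,\theta(\bR)\rangle$, are odd under time reversal and vanish at equal times.

\emph{Sum rule for $G$.} Let $N_{\bQ}=\int d\br\,e^{i\bQ\cdot\br}\hat n(\br)$. As in Eq.~(\ref{g}), one has exactly
\begin{equation}
\langle[\Psi_{\brho}(0),N_{\bQ}]\rangle=2F\cos(\bQ\cdot\brho/2).
\end{equation}
Insert intermediate states $j$ with excitation energies $\omega_j$, and split them at an energy $\Omega\gg cQ$ within the phonon regime. By Eq.~(\ref{linear}), the states below $\Omega$ give $2U$, up to two-phonon corrections of order $Q^2\Omega^2$. The states above $\Omega$ must therefore supply $Q^2G+Q_aQ_bG_{ab}$.

For these states, conservation of particle number and momentum gives
\begin{equation}
m\,\omega_j^2\,\langle j|N_{\bQ}|0\rangle
=Q_aQ_b\,\langle j|\!\int\! d\br\,e^{i\bQ\cdot\br}\,\Pi_{ab}(\br)|0\rangle ,
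\end{equation}
where $\Pi_{ab}$ is the stress tensor. At order $Q^2$ we may set $\bQ=0$ in the matrix element on the right. Averaging over the direction of $\bQ$ removes $G_{ab}$ and selects the trace of $\Pi_{ab}$. For a zero-range interaction this trace obeys the operator identity \cite{FN}
\begin{equation}
\int\! d\br\,\Pi_{aa}=2H+\frac{\hat C}{4\pi ma_F},\qquad
\hat C=m^2v_0^2\int\! d\br\,\Psi_0^\dagger\Psi_0 .
\end{equation}
The Hamiltonian $H$ does not connect the ground state to the states $j$. Letting $\Omega\to0$, we obtain
\begin{equation}
G(\rho)=\frac{1}{12\pi m^2a_F}\sum_{\omega_j>0}
\frac{\langle0|\Psi_{\brho}|j\rangle\langle j|\hat C|0\rangle
-\langle0|\hat C|j\rangle\langle j|\Psi_{\brho}|0\rangle}{\omega_j^2}.
\label{G}
\end{equation}
Hence $G=0$ and $\gamma=0$ at unitarity.

The exact scaling solution of the unitary gas \cite{Castin04} gives an independent check. In a uniform dilation, for which $\nabla^2\theta\neq0$, the wave function is the rescaled ground state times $\prod_je^{i\theta(\br_j)}$. This is Eq.~(\ref{OPE}) with $G=0$.

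\emph{Positive temperature.} At fixed $T>0$ and large $R$, only the static phase survives. Its free energy density is $n_s(\nabla\theta)^2/(2m)$, so that $\langle\theta(0)\theta(\bR)\rangle=\ell/(4R)$ and $\theta$ counts as $R^{-1/2}$. Contracting the exponentials gives $F^2e^{\ell/R}$.

Terms with $\nabla^2\theta$ do not contribute at $R\neq0$. Those linear in the traceless part of $\partial_a\partial_b\theta$ vanish on integration over the direction of $\brho$. The first surviving correction is a term $(\nabla\theta)^2$ in the pair operator, which is now allowed because the normal fluid defines a rest frame. Its contraction with $\theta^2$ is of order $R^{-4}$, while a term $(\nabla\theta)^4$ in the free energy contributes at order $R^{-5}$. This gives Eq.~(\ref{thermal}).

\begin{thebibliography}{99}

\bibitem{Yang} C. N. Yang, Rev. Mod. Phys. {\bf 34}, 694 (1962).

\bibitem{PPS} L. Pisani, P. Pieri, and G. Calvanese Strinati, Phys. Rev. B {\bf 105}, 054505 (2022); arXiv:2112.00614.

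\bibitem{Castin26} Y. Castin, arXiv:2601.01985.

\bibitem{Kaschewski} N. Kaschewski, A. Pelster, and C. A. R. S\'a de Melo, arXiv:2602.23019.

\bibitem{GN} J. Gavoret and P. Nozi\`eres, Ann. Phys. (N.Y.) {\bf 28}, 349 (1964).

\bibitem{RC} L. Reatto and G. V. Chester, Phys. Rev. {\bf 155}, 88 (1967).

\bibitem{Hohenberg} P. C. Hohenberg, Phys. Rev. {\bf 158}, 383 (1967).

\bibitem{PS91} L. Pitaevskii and S. Stringari, J. Low Temp. Phys. {\bf 85}, 377 (1991); S. Stringari, arXiv:cond-mat/9311024.

\bibitem{Josephson} B. D. Josephson, Phys. Lett. {\bf 21}, 608 (1966).

\bibitem{Taylor} E. Taylor, Phys. Rev. B {\bf 77}, 144521 (2008).

\bibitem{Zhang} Y.-C. Zhang, arXiv:2012.11217.

\bibitem{Lamacraft} A. Lamacraft, Phys. Rev. A {\bf 73}, 011602(R) (2006).

\bibitem{WC} F. Werner and Y. Castin, Phys. Rev. A {\bf 86}, 013626 (2012).

\bibitem{Tan} S. Tan, Ann. Phys. (N.Y.) {\bf 323}, 2952 (2008).

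\bibitem{FB} H. Falk and L. W. Bruch, Phys. Rev. {\bf 180}, 442 (1969).

\bibitem{DLS} F. J. Dyson, E. H. Lieb, and B. Simon, J. Stat. Phys. {\bf 18}, 335 (1978).

\bibitem{SMP} L. Salasnich, N. Manini, and A. Parola, Phys. Rev. A {\bf 72}, 023621 (2005).

\bibitem{He} R. He, N. Li, B.-N. Lu, and D. Lee, Phys. Rev. A {\bf 101}, 063615 (2020).

\bibitem{Li} X. Li, J. Koloren\v{c}, and L. Mitas, Phys. Rev. A {\bf 84}, 023615 (2011).

\bibitem{PP} A. Z. Patashinskii and V. L. Pokrovskii, Sov. Phys. JETP {\bf 37}, 733 (1973).

\bibitem{Malas} T. Malas-Danz\'e, A. Dugelay, N. Navon, and H. Kurkjian, SciPost Phys. {\bf 17}, 024 (2024).

\bibitem{SW} D. T. Son and M. Wingate, Ann. Phys. (N.Y.) {\bf 321}, 197 (2006).

\bibitem{MV} J. L. Ma\~nes and M. A. Valle, Ann. Phys. (N.Y.) {\bf 324}, 1136 (2009).

\bibitem{FN} K. Fujii and Y. Nishida, Phys. Rev. A {\bf 98}, 063634 (2018).

\bibitem{Castin04} Y. Castin, C. R. Physique {\bf 5}, 407 (2004).

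\end{thebibliography}

\end{document}
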